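# The contact singularity of saturated random sequential packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In random sequential adsorption, balls of unit diameter arrive at random positions in $\mathbb R^d$, and each is kept unless it overlaps one kept earlier. Pomeau and Swendsen predicted that the pair correlation function $g$ of the saturated packing diverges logarithmically at contact. This note proves the prediction in every dimension $d\ge2$, in the pointwise form $g(1+\varepsilon)=\alpha\log(1/\varepsilon)+\beta+O(\varepsilon^c)$ with $\alpha>0$. It also shows that $g$ is finite and continuous away from contact.

## 0. Introduction

Random sequential adsorption is the basic model of irreversible packing. It goes back to Rényi's parking problem [8] and is widely used to describe the deposition of proteins and colloids [3]. Pomeau [7] and Swendsen [11] predicted in 1980–81 that the final packing contains so many nearly touching balls that its pair correlation function has a logarithmic singularity at contact. We prove this by adapting a method that Belius [1] introduced for covering problems.

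The model is defined as follows. Let $\omega$ be a Poisson process of unit intensity on $\mathbb R^d\times(0,\infty)$, $d\ge2$, whose points we call *arrivals*. An arrival $(x,t)$ is *accepted* if no earlier accepted arrival has its position within distance $1$ of $x$. The positions accepted up to time $t$ are the *centers*. They form a stationary, isotropic point process $X_t$, whose intensity we denote by $\theta_t$. Its pair correlation function $g_t$ is defined by

$$\mathbb E\sum_{x\ne y\in X_t}F(x,y)=\theta_t^2\iint F(x,y)\,g_t(|x-y|)\,dx\,dy\qquad\text{for all }F\ge0. \tag{0.1}$$

The saturated packing is $X_\infty$, and we write $\theta=\theta_\infty$ and $g=g_\infty$.

**Theorem 0.1** (The pair correlation diverges logarithmically at contact). *The function $g$ has a version that is finite and continuous on $(1,\infty)$. There are $\alpha>0$, $\beta\in\mathbb R$ and $c,C>0$, depending only on $d$, such that*

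$$\Big|g(1+\varepsilon)-\alpha\log\frac1\varepsilon-\beta\Big|\le C\varepsilon^c\qquad\text{for }0<\varepsilon\le1. \tag{0.2}$$

*The constant $\alpha$ is given by (2.17).*

For $d=1$ the model is exactly solvable, and its pair correlation was computed by Bonnier, Boyer and Viot [2]. For $d\ge2$ the logarithm is supported by simulations [4, 12, 15] and by the heuristics of [7, 11]. Those heuristics assume that the places still available at late times form isolated holes, that new holes cease to be created, and that the linear sizes of the holes have a finite positive density at zero. The same assumptions lie behind Feder's law [4] for $\theta-\theta_t$, which we do not use. Numerical work indicates that the last assumption can fail in closely related models [13].

The closest rigorous results for $d\ge2$ are the law of large numbers of Penrose [6] and the exponential stabilization and central limit theorem of Schreiber, Penrose and Yukich [10]. They concern counts of centers, and do not bound $g$ at a given distance.

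Our second result describes how the singularity forms.

**Corollary 0.2** (Growth of the contact value). *There is $\beta'\in\mathbb R$ such that, for $t\ge1$,*

$$g_t(1+)=\frac\alpha d\log t+\beta'+O(t^{-c}). \tag{0.3}$$

*Moreover, uniformly in $t\ge1$ and $0<\varepsilon\le1$,*

$$g_t(1+\varepsilon)=\alpha\log\min(1/\varepsilon,\,t^{1/d})+O(1). \tag{0.4}$$

One of our lemmas also shows that correlations at long distance decay faster than exponentially; see Proposition 2.7.

We now describe the proof. To find the fluctuations of cover levels of random interlacements, Belius [1] stops the covering at an earlier level. An estimate on pairs shows that the uncovered set is then well separated, and the remaining Poisson input covers its pieces independently. Adsorption is also a covering process, since the packing is saturated when the unit balls around the centers cover $\mathbb R^d$. To study time $t$, we stop at a small power of $t$. We show that the relevant uncovered pieces are then isolated and almost simplicial, so that each simply waits for its first arrival.

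There are two new difficulties. First, the pair probabilities in [1] are explicit, and here they are not. A center accepted late is confined to a tiny hole, so it has almost no randomness of its own, and it may cut a neighboring hole into a much smaller one. Second, the value of $g$ at one distance is governed by the areas of sections of holes. These areas can be large for thin holes, so it is not enough to count holes.

We handle both difficulties by contracting the packing around its tightest contact while keeping that contact fixed. Averaging over such a deformation is in the spirit of Wegner's estimate [14]. Deformations of hard-core configurations with controlled change of density were used for another purpose by Richthammer [9].

## 1. Notation and a review of random sequential adsorption

Positive constants $c,C$ may vary between occurrences, and depend only on $d$ unless we say otherwise. Numbered constants are fixed. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $|\cdot|$ for norm or volume. Surface measure on $S^{d-1}$ is denoted by $du$, and $e$ is a fixed unit vector. A set is *separated* if its mutual distances are at least $1$. A bounded region contains a bounded number of separated points.

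We use the Mecke equation ([5], Theorem 4.4): for $F\ge0$,

$$\mathbb E\sum_{\xi_1,\dots,\xi_k\in\omega\text{ distinct}}F(\xi_1,\dots,\xi_k,\omega)=\int\mathbb E\,F(\xi_1,\dots,\xi_k,\omega\cup\{\xi_1,\dots,\xi_k\})\,d\xi. \tag{1.1}$$

Deterministic points added to $\omega$ are called *planted*. The law of the model with planted set $P$ is denoted by $\mathbb P^P$.

A *chain* is a sequence of arrivals with decreasing times whose consecutive positions are within distance $1$. By (1.1),

$$\mathbb E\,\#\{\text{chains of }n\text{ arrivals starting in }B_r\times(0,t]\}\le r^d(Ct)^n/n!. \tag{1.2}$$

Thus only finitely many arrivals can influence a bounded region of space-time. This standard argument (see [6]) shows that the model is well defined. It also shows that in such a region the model agrees, for all large $M$, with the one that uses only arrivals in $B_M$.

A union bound over a grid gives, for $\delta\le1$ and a time interval $I$,

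$$\mathbb P(\text{some ball of radius }\delta\text{ in }B_R\text{ receives no arrival during }I)\le C(R)\delta^{-d}e^{-c\delta^d|I|}. \tag{1.3}$$

Let $f_t(y)=\operatorname{dist}(y,X_t)$. The *available set* is $A_t=\{f_t>1\}$. The *gap* of a center $x$ accepted at time $t$ is $f_{t-}(x)-1$. For $r>1$ put

$$\psi_\tau(r)=\int_0^\tau\mathbb P^{(re,t_0)}(re\in X_\tau,\ 0\in A_\tau)\,dt_0. \tag{1.4}$$

Applying (1.1) to an earlier and a later center shows that a version of $g_t$ on $(1,\infty)$ is given by

$$\theta_t^2g_t(r)=2\int_0^t\psi_\tau(r)\,d\tau,\qquad0<t\le\infty. \tag{1.5}$$

We always use this version. Moving the planted point from $re$ to $r'e$ changes no acceptance up to time $\tau$, unless an arrival falls in the symmetric difference of two unit balls. Hence

$$|\psi_\tau(r)-\psi_\tau(r')|\le C\tau^2|r-r'|. \tag{1.6}$$

We next collect some geometry.

**Lemma 1.1** (Shallow holes are small). *Let $X$ be separated and $f=\operatorname{dist}(\cdot,X)$.*

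*(i) The points of $X$ nearest to a local maximum of $f$ affinely span $\mathbb R^d$.*

*(ii) There is $c_0\in(0,1/2)$ with the following property. If $f(z)>1$ and $f\le1+c_0$ on $B(z,1)$, then the component of $\{f>1\}$ containing $z$ lies in $B(z,1/2)$ and contains a local maximum of $f$.*

*Proof.* If the nearest points lay in a hyperplane, moving away from that hyperplane would increase $f$. This proves (i). In particular, a bounded set contains only finitely many local maxima.

For (ii), take $z=0$ and suppose that there are counterexamples $X^n$ with $c_0=1/n$. Along a subsequence, $X^n\cap\overline B_3$ converges to a separated set whose distance function satisfies $f\le1$ on $B_1$. The points of $B_1$ where $f=1$ are local maxima, so they are finite in number. Hence $f<1$ on some sphere of radius less than $1/2$ about $0$. The same then holds for $X^n$ when $n$ is large. The component of $0$ is enclosed by this sphere, and the distance function attains a maximum in it. This is a contradiction. ∎

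For fixed $q_1,\dots,q_d$ and $\delta\le1$ we have

$$\big|\{p:\ p,q_1,\dots,q_d\text{ are affinely independent with circumradius in }[1,1+\delta]\}\big|\le C\sqrt\delta. \tag{1.7}$$

Indeed, the circumcenter lies on the line equidistant from the $q_i$, in one of two intervals of length at most $\sqrt{3\delta}$. So $p$ is within $C\sqrt\delta$ of one of two unit spheres.

We call $k\le d$ unit vectors *$\lambda$-degenerate* if they span a parallelotope of $k$-volume less than $\lambda$. This volume is a product of successive heights. Therefore, for independent uniform directions, one of which may be replaced by $e$,

$$\mathbb P(\text{the directions are }\lambda\text{-degenerate})\le C\lambda^{1/d}. \tag{1.8}$$

If the vectors are not $\lambda$-degenerate, each is at distance at least $\lambda$ from the span of the others. Every convex combination of them then has norm at least $\lambda/d$.

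For $u=(u_1,\dots,u_d)\in(S^{d-1})^d$ put $u_0=e$. Let $D_j$, $0\le j\le d$, be the absolute determinant of the $d$ vectors other than $u_j$. Let $\mathcal U$ be the set of $u$ such that $0$ is interior to $\operatorname{conv}(u_0,\dots,u_d)$, and let $\mathcal U_\lambda=\{u\in\mathcal U:\min_jD_j\ge\lambda\}$. For $u\in\mathcal U_\lambda$ the convex hull contains $B_{\lambda/d}$.

For $u\in\mathcal U$ and $a_0,\dots,a_d\ge0$, define the simplex $\Pi_u(a)=\{z:z\cdot u_j<a_j\text{ for all }j\}$. We have $\sum_jD_ju_j=0$. The change of variables $z\mapsto(a_j-z\cdot u_j)_{1\le j\le d}$ therefore gives

$$|\Pi_u(a)|=\frac{(D_0a_0+\dots+D_da_d)^d}{d!\,D_0\cdots D_d}. \tag{1.9}$$

Integrating,

$$\int_{(0,\infty)^d}e^{-\tau|\Pi_u(a)|}\,da_1\cdots da_d=\frac{D_0}\tau\,\kappa\Big(\frac{a_0\tau^{1/d}}{\ell_u}\Big)\le\frac1\tau, \tag{1.10}$$

where

$$\kappa(x)=d\int_0^\infty y^{d-1}e^{-(x+y)^d}dy,\qquad\ell_u^d=d!\,D_0^{1-d}D_1\cdots D_d.$$

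The function $\kappa$ is Lipschitz and decreasing, with $\kappa(0)=1$ and $\kappa(x)\le e^{-x^d}$. On $\mathcal U_\lambda$ we have $\lambda\le\ell_u\le C/\lambda$.

## 2. Proofs of Theorem 0.1 and Corollary 0.2

By (1.5), we need to understand $\psi_\tau(1+\varepsilon)$ for large $\tau$, uniformly in $\varepsilon$.

Lemma 2.1 gives a crude polynomial bound on the probability that a ball is not yet covered, in terms of a local event for $\omega$. It lets us surround any bounded region by a covered shell. Inside such a shell, Lemmas 2.2 and 2.3 control pairs of small gaps. Lemma 2.4 deduces that holes with a recently accepted center nearby contribute little to $\psi_\tau$. Proposition 2.5 then computes the contribution of the remaining holes, and the theorem follows by integrating over $\tau$.

For a planted set $P$, consider the set of points at distance greater than $1$ from all its positions. Let $U(P)$ be the component of this set that contains the circumcenter of the positions. We put $U(P)=\varnothing$ unless $P$ has $d+1$ affinely independent positions with circumradius greater than $1$.

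**Lemma 2.1** (Local saturation). *There is $c_1\in(0,1)$ with the following property. Let $P$ consist of at most $d+1$ planted points, and let $z\in\mathbb R^d$ and $T\ge1$. There is an event $\mathcal B(z,T)$, determined by the arrivals in $B(z,3)\times(0,T]$, such that*

$$\mathbb P(\mathcal B(z,T))\le CT^{-c_1},\qquad\text{and}\qquad A_T\cap B(z,1)\subset U(P)\ \text{ off }\mathcal B(z,T).$$

*The inclusion holds whatever the arrivals outside $B(z,3)$ are, and $C$ does not depend on $P$.*

*Proof.* We may assume that $T$ is large. Let $N$ bound the number of separated points in $B(z,4)$. Put $K=4d(d+2)$ and $c_1=K^{-N-1}$. Define $s_0=T^{c_1}$ and $s_{j+1}=s_j^K$, so that $s_{N+1}=T$, and let $\delta_j=s_{j+1}^{-1/(2d)}$.

Let $\mathcal B(z,T)$ be the event that one of the following happens for some $0\le j\le N$.

- (a) Some ball of radius $\delta_j$ in $B(z,3)$ receives no arrival during $(s_j,s_{j+1}]$.
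- (b) Some $d+1$ affinely independent positions, taken from $P$ and from the arrivals in $B(z,3)\times(0,s_j]$ but not all from $P$, have circumradius in $[1,1+\delta_j]$.

By (1.1) and (1.7), (b) has probability at most $Cs_j^{d+1}\sqrt{\delta_j}=C/s_j$. By (1.3), the same bound holds for (a). This proves the probability estimate.

Suppose that $\mathcal B(z,T)$ fails. During one of the $N+1$ intervals $(s_j,s_{j+1}]$, no center is accepted in $B(z,4)$. The available part of $B(z,3)$ is constant during that interval and receives no arrival. Since (a) fails, $f_{s_j}\le1+\delta_j$ on $B(z,2)$.

Let $y\in A_T\cap B(z,1)$. By Lemma 1.1, the component of $y$ in $A_{s_j}$ contains a local maximum of $f_{s_j}$ in $B(y,1/2)$, with value in $(1,1+\delta_j]$. Its nearest centers affinely span $\mathbb R^d$. Since (b) fails, they all belong to $P$. The local maximum is thus the circumcenter of $P$, and $y\in U(P)$. ∎

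In particular, $0\le\theta-\theta_t\le Ct^{-c_1}$.

We now prepare the estimate on pairs. Fix $\eta\in(0,1/2)$ and $\rho\ge10$, let $t$ be large, and put

$$T=t^\eta,\qquad H=T^{-2},\qquad\Lambda=\log t.$$

Until the end of Lemma 2.3 we use only arrivals in $B_M$, where $M\ge\rho+20$. Constants may depend on $\rho$ and $\eta$, but not on $M$ or $t$.

For a list $\zeta$ of points, let $f_\zeta$ be the distance to its positions, and set

$$V(\zeta)=|\{y\in B_\rho:f_\zeta(y)>1\}|,\qquad L_b(\zeta)=|\{y\in B_\rho:1<f_\zeta(y)\le1+b\}|.$$

For separated lists and $b\le1$ we have $L_b\le Cb$.

Let $\zeta_0$ list the arrivals accepted up to time $T$, in order and with their times. Obtain $\zeta_{k+1}$ from $\zeta_k$ by appending a uniform point of $\{y\in B_\rho:f_{\zeta_k}(y)>1\}$, and stop when this set is empty. There are at most $n=n(\rho)$ steps. Events concerning $\zeta_k$ are understood to require that it exists.

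Call a list *admissible* if its mutual distances exceed $1$, its timed points lie in $B_M$, and its appended points lie in $B_\rho$. On admissible lists, the Lebesgue density of $\zeta_k$ is

$$p(\zeta_k)=\exp\Big(-\int_0^T|A_\tau\cap B_M|\,d\tau\Big)\prod_{i<k}V(\zeta_i)^{-1}. \tag{2.1}$$

The gap of a point of a list is measured against the points preceding it. Take the gaps of all points in $B_{\rho+12}$, together with two extra copies of $H$. Let $G_1\le G_2\le H$ be the two smallest of these numbers.

Finally, for $0\le k\le n+1$, let $\mathcal M_k$ be the event that $f_{\zeta_0}\le1$ on the shell

$$\big||y|-\rho\big|\le1+\frac k{n+1}.$$

These events decrease with $k$. In the next two statements, $V,L_b,G_1,G_2$ are evaluated at $\zeta_k$, and $0/0=0$.

**Lemma 2.2** (Contracting around the tightest contact). *For $0\le k\le n$, $a>0$, $h\ge0$ and $0<b\le l\le H$,*

$$\mathbb E\Big[\frac{L_b}{V+h};\ \mathcal M_{k+1},\ G_1\le a,\ l\le G_2\le2l\Big]\le C\,\frac bl\,\log\Big(2+\frac1{h+b^d}\Big)\,\mathbb P(\mathcal M_k,\ G_1\le a,\ G_2\le3l). \tag{2.2}$$

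*Proof.* On $\mathcal M_{k+1}$ the list has points in $B_{\rho+12}$. Let $x^*$ be the first of them with smallest gap. Cover $B_{\rho+12}$ by finitely many balls $B(z,0.01)$ and fix one such $z$. Let $S$ be the set of admissible lists in the event on the left of (2.2) with $x^*\in B(z,0.01)$. Let $S'$ be the event on the right.

Choose a smooth $\chi:\mathbb R^d\to[0,1]$ equal to $1$ on $B_{\rho+8}$ and to $0$ outside $B_{\rho+9}$. Choose a smooth nondecreasing $\varphi$ equal to $0$ on $[0,1.1]$ and to $1$ on $[1.2,\infty)$. Define

$$\Phi(y)=y-10b\,\chi(y)\,\varphi(|y-z|)\,(y-z).$$

Since $b\le H$ is small, $\Phi$ is a diffeomorphism. It is the identity on $\overline B(z,1.1)$ and outside $B_{\rho+9}$. On $B_{\rho+8}$ its derivative is symmetric with eigenvalues in $[0,1]$, so it is $1$-Lipschitz there.

Let $m=\lfloor c_2l/b\rfloor+1$. If $c_2$ is small enough, then for $0\le j<m$ the iterate $\Phi^j$ moves points by at most $l/4$ and has Jacobian at least $1/2$. It is also $1$-Lipschitz on $B_{\rho+7}$. We apply $\Phi^j$ to the positions of a list and keep its times and order.

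*Comparison of densities.* We claim that, for $\zeta\in S$ and $j<m$,

$$\Phi^j\zeta\in S'\qquad\text{and}\qquad p(\zeta)\le Cp(\Phi^j\zeta). \tag{2.3}$$

Every point of $B_{\rho+12}$ in the list, other than $x^*$, has gap at least $l$. Distances change by at most $l/2$, so these gaps remain positive. The ball $\overline B(x^*,1.09)$ is fixed pointwise, so the minimum of $0.09$ and the gap of $x^*$ is unchanged. Points outside $B_{\rho+12}$ are fixed and far from all points that move. The appended points lie in $B_{\rho-1}$ and so stay in $B_\rho$. Thus $\Phi^j\zeta$ is admissible and satisfies $G_1\le a$ and $G_2\le3l$.

By the Lipschitz property, $\Phi^j$ maps covered points of $B_{\rho+3}$ to covered points. Since $l\le1/(n+1)$, it follows that $\Phi^j\zeta\in\mathcal M_k$.

For the same reason, if $y'\in B_\rho$ is available for $\Phi^j\zeta_i$, then $\Phi^{-j}y'$ is available for $\zeta_i$. It lies in $B_\rho$ because the shell is covered. Hence $V(\Phi^j\zeta_i)\le V(\zeta_i)$.

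Finally, only boundedly many points move, so the exponent in (2.1) changes by at most $CTl\le C$. This proves (2.3).

*Loss of volume.* Let $\zeta$ be any list in $\mathcal M_k$ with a point in $B(z,0.01)$. We claim that

$$V(\Phi\zeta)\le V(\zeta)-L_b(\zeta),\qquad\text{and}\qquad V(\Phi\zeta)>0\ \Longrightarrow\ V(\zeta)\ge cb^d. \tag{2.4}$$

Let $y'\in B_\rho$ be available for $\Phi\zeta$, and define $y$ by $y'=y-10b(y-z)$. Then $|y-z|\ge0.99$.

Suppose that a point $x$ of $\zeta$ is at distance $r\le1+b$ from $y$. If $r<0.99$, then $|y'-\Phi x|<1$. If $r\ge0.99$, measure vectors from $z$ and write $\varphi=\varphi(|x|)$. Then

$$(y-\varphi x)\cdot(y-x)=\varphi r^2+\frac{1-\varphi}2\big(r^2+|y|^2-|x|^2\big)\ge\frac{r^2}4,$$

because $|x|<1.2$ whenever $\varphi<1$. Consequently,

$$|y'-\Phi x|^2\le(1-5b)r^2+Cb^2<1.$$

Both cases contradict the choice of $y'$. So $f_\zeta(y)>1+b$, and $y\in B_{\rho-1}$ because the shell is covered. The map $y\mapsto y'$ reduces volume, and $B(y,b)$ is available for $\zeta$. Both parts of (2.4) follow.

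*Averaging.* Put $q=L_b/(V+h)$. For $\zeta\in S$ and $j<m$, we can apply (2.4) to $\Phi^j\zeta$, by (2.3). With $V_j=V(\Phi^j\zeta)$ this gives

$$q(\Phi^j\zeta)\le\frac{V_j-V_{j+1}}{V_j+h}.$$

Each term is at most $1$, and at most $\log\frac{V_j+h}{V_{j+1}+h}$. Let $J<m$ be the last index with $V_J>0$. The terms after $J$ vanish, and $V_{J-1}\ge cb^d$ if $J\ge1$. We bound the terms $J-1$ and $J$ by $1$ and telescope the others. This yields

$$\sum_{j<m}q(\Phi^j\zeta)\le C\log\Big(2+\frac1{h+b^d}\Big).$$

By (2.3) and a change of variables, whose Jacobian is bounded below,

$$m\int_Sq\,p\le C\int_{S'}\sum_{j<m}(\mathbf 1_Sq)(\Phi^{-j}\zeta')\,p(\zeta')\,d\zeta'.$$

For each $\zeta'$, apply the preceding bound to $\zeta=\Phi^{-j}\zeta'$, where $j<m$ is the largest index for which this list lies in $S$. This bounds the inner sum. Since $m\ge c_2l/b$, summing over $z$ gives (2.2). ∎

**Lemma 2.3** (Two small gaps are unlikely). *For $0\le k\le n$ and $a,b\ge t^{-2}$,*

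$$\mathbb P(\mathcal M_k,\ G_1\le a,\ G_2\le b)\le C\Lambda^{2k}\,ab/H^2. \tag{2.5}$$

*For $a\ge t^{-2}$ and $0<b\le t^{-2}$,*

$$\mathbb E\Big[\frac{L_b}{V+1/t};\ \mathcal M_{k+1},\ G_1\le a\Big]\le C\Lambda^{2k+2}\,ab/H^2. \tag{2.6}$$

*Proof.* Since $G_1\le G_2\le H$, it suffices to prove (2.5) for $a\le b\le H$. The case $a=H$ is trivial.

Let $k=0$. If $a<b=H$, some pair of arrivals in $B_{\rho+14}\times(0,T]$ is at a distance in $(1,1+a]$. This has probability at most $CT^2a$. If $b<H$, there is also a different such pair with $b$ in place of $a$, and the probability is at most $CT^4ab$. Both bounds follow from (1.1), and they give (2.5).

Assume (2.5) for $k$. Given $\zeta_k$, the next point has gap at most $b$ with probability $L_b/V$. For $t^{-2}\le b<H$, split according to whether $G_2\le b$, or $l\le G_2\le2l$ with $l=2^ib\le H$. There are at most $C\Lambda$ such values of $l$. Lemma 2.2 with $h=0$ and the induction hypothesis give, for every $a\ge t^{-2}$,

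$$\mathbb P(\mathcal M_{k+1},\ G_1(\zeta_k)\le a,\ \text{the next gap is at most }b)\le C\Lambda^{2k+2}\,ab/H^2. \tag{2.7}$$

Now let $a\le b\le H$, and suppose that $G_1\le a$ and $G_2\le b$ hold at $\zeta_{k+1}$ but not at $\zeta_k$. Then the new gap is at most $a<H$ and $G_1(\zeta_k)\le b$, or else the new gap is at most $b<H$ and $G_1(\zeta_k)\le a$. Two applications of (2.7) complete the induction.

For (2.6), on $\{G_2\le t^{-2}\}$ use $L_b/(V+1/t)\le Cbt$ and (2.5). On the remaining event, apply Lemma 2.2 with $h=1/t$ and $l=2^it^{-2}\le H$, followed by (2.5). ∎

We return to the model on $\mathbb R^d$. Fix $R\ge1$. For $\sigma<\tau$, define $\psi^{\rm late}_\tau$ as in (1.4), with the extra requirement that some center in $B_{R+2}$ is accepted during $(\sigma,\tau]$.

**Lemma 2.4** (Late centers contribute little). *Let $0<\gamma<1/2$. For $t^\gamma\le\sigma<t$ and $0<\varepsilon\le R$,*

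$$\int_t^{2t}\psi^{\rm late}_\tau(1+\varepsilon)\,d\tau\le C(R,\gamma)\,t^{-\gamma/(4d)}. \tag{2.8}$$

*Proof.* We may assume that $t$ is large. Put $R'=2R+4$, $a=t^{-\gamma/(2d)}$ and $\eta=\gamma/(20d)$. Let $E_\tau$ be the event that some center of $X_\tau\cap B_{R'}$ has gap at most $a$. We first show that, for $0<b\le t^{-2}$,

$$\mathbb E\int_t^{2t}\mathbf 1_{E_\tau}\,\big|\{y\in B_{R'}:1<f_\tau(y)\le1+b\}\big|\,d\tau\le Cb\,t^{-\gamma/(4d)}. \tag{2.9}$$

By bounded convergence, it suffices to prove this for arrivals restricted to $B_M$, uniformly in large $M$.

Consider the radii $\rho_i=R'+20i$, $1\le i\le K$. By Lemma 2.1, the shell $||y|-\rho_i|\le2$ is covered at time $T=t^\eta$, except on an event of probability at most $C(i,R)T^{-c_1}$. These exceptional events are independent. Choose $K=K(\gamma)$ so that all of them occur with probability at most $Ct^{-2}$. That case contributes at most $Cb/t$ to (2.9).

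It remains to treat one radius $\rho=\rho_i$ on the event $\mathcal M_{n+1}$, which is determined at time $T$. On this event, later centers outside $B_\rho$ are more than distance $2$ from $B_\rho$. The centers accepted in $B_\rho$ after time $T$ therefore generate the sequence $\zeta_k$, with exponential holding times of rate $V(\zeta_k)$.

Given $\zeta_k$, the mean time spent in this state during $[t,2t]$ is at most $\min(t,1/V)\le2/(V+1/t)$. While in this state, $E_\tau$ implies $G_1\le a$, and the volume in (2.9) is at most $L_b$. Summing (2.6) over $k$ bounds the contribution by $Cab\,T^4\Lambda^{2n+2}\le Cb\,t^{-\gamma/(4d)}$. This proves (2.9).

Let $r=1+\varepsilon$. By (1.1) and Euclidean invariance,

$$\psi^{\rm late}_\tau(r)\le C\,\mathbb E\Big[\sum_{x\in X_\tau\cap B_1}\int\mathbf 1\{x+ru\in A_\tau\}\,du;\ \text{a center in }B_{R'}\text{ is accepted during }(\sigma,\tau]\Big].$$

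If such a center has gap greater than $a$, the ball of radius $a$ around it received no arrival up to time $t^\gamma$. By (1.3), this has probability smaller than any power of $t$. We may thus replace the last event by $E_\tau$.

If $f_\tau(x+ru)>1+b$, the segment from $x$ to $x+ru$ spends length at least $b$ in $\{1<f_\tau\le1+b\}$, since $f_\tau$ is $1$-Lipschitz. It does so at distance at least $1$ from $x$. Polar coordinates give

$$\int\mathbf 1\{f_\tau(x+ru)>1+b\}\,du\le\frac1b\,\big|\{y\in B_{R'}:1<f_\tau(y)\le1+b\}\big|.$$

Apply (2.9) and let $b\downarrow0$, using monotone convergence. ∎

We can now identify the main term. For $u\in\mathcal U$ and $1\le\sigma\le\infty$, plant the points $(u_j,t_j)$, $0\le j\le d$, and define

$$w_\sigma(u)=\int_{(0,\sigma]^{d+1}}\mathbb P^{\{(u_j,t_j)\}}\big(X_\infty\cap\overline B_1=\{u_0,\dots,u_d\}\big)\,dt_0\cdots dt_d, \tag{2.10}$$

$$\Psi_\sigma(x)=\frac1{d!}\int_{\mathcal U}w_\sigma(u)\,D_0\,\kappa(x/\ell_u)\,du. \tag{2.11}$$

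Note that $w_\sigma\le\sigma^{d+1}$. We write $w=w_\infty$ and $\Psi=\Psi_\infty$.

**Proposition 2.5** (Isolated simplices give the main term). *There are $\gamma,c>0$, depending only on $d$, such that for large $t$, $t^\gamma\le\sigma\le t^{2\gamma}$ and $0<\varepsilon\le R$,*

$$\int_t^{2t}\Big|\psi_\tau(1+\varepsilon)-\frac1\tau\Psi_\sigma(\varepsilon\tau^{1/d})\Big|\,d\tau\le C(R)\,t^{-c}. \tag{2.12}$$

*Proof.* Set

$$\lambda=t^{-1/(14d^2)},\qquad v=\Lambda^2/t,\qquad\delta=v^{1/d}\lambda^{-2},\qquad\delta'=4d\delta/\lambda,\qquad s=\sigma^{(d+2)/c_1}.$$

Choose $\gamma$ so small that $\sigma^{2d+2}s\le\lambda^{-1/(2d)}$. Call a quantity *negligible* if it is at most $Ct^{-1-c}$. With these choices, each of the following is negligible:

$$\sigma^{2d+1}v\Lambda^d\lambda^{1/d},\qquad\sigma(\sigma\delta')^{d+1},\qquad\sigma^{d+1}\delta^d\big(t\delta'^{\,d+1}+s\delta'\big),\qquad\sigma^{d+1}s^{-c_1}/t. \tag{2.13}$$

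Fix $\tau\in[t,2t]$, and write $p_0=(1+a_0)u_0$, with $a_0=\varepsilon$ and $u_0=e$.

*Step 1: the good configurations.* Let $p_j=(1+a_j)u_j$, $0\le j\le d$, where $u\in\mathcal U_\lambda$ and all $a_j\in(0,\delta]$. Put

$$U=\{z\in B_{\delta'}:|z-p_j|>1\text{ for all }j\}.$$

The condition $z\cdot u_j<a_j$ implies $|z-p_j|>1$, which in turn implies $z\cdot u_j<a_j+|z|^2/2$. Also $\max_jz\cdot u_j\ge\lambda|z|/d$, and $\delta'\le\lambda/d$. It follows that

$$\Pi_u(a)\subset U\subset B_{\delta'/2},\qquad0\le|U|-|\Pi_u(a)|\le C\delta'^{\,d+1}. \tag{2.14}$$

Each component of $U$ contains a local maximum of the distance to $\{p_0,\dots,p_d\}$. By Lemma 1.1(i), that maximum is the circumcenter. Hence $U=U(P)$ when $P=\{(p_j,t_j)\}$ is planted.

With only $(p_0,t_0)$ planted, let $\mathcal G$ be the following event:

- $X_s\cap\overline B_{1+\delta'}$ consists of points $p_0,\dots,p_d$ as above, all accepted by time $\sigma$;
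- $U$ receives no arrival during $(s,\tau]$.

Let $I_\tau=\int_0^\sigma\mathbb P^{(p_0,t_0)}(\mathcal G)\,dt_0$. By (1.1) and the independence of the arrivals after time $s$,

$$I_\tau=\frac{\mathbf 1_{\{\varepsilon\le\delta\}}}{d!}\int_{\mathcal U_\lambda}du\int_{(0,\delta]^d}\prod_{j=1}^d(1+a_j)^{d-1}da_j\int_{(0,\sigma]^{d+1}}\mathbb P^P(F)\,e^{-(\tau-s)|U|}\,dt_0\cdots dt_d, \tag{2.15}$$

where $F=\{X_s\cap\overline B_{1+\delta'}=\{p_0,\dots,p_d\}\}$.

If $\mathcal G$ occurs and $A_s\cap B_2\subset U$, then no center is accepted in $B_2$ during $(s,\tau]$, and so $0\in A_\tau$. By Lemma 2.1, the inclusion fails with $\mathbb P^P$-probability at most $Cs^{-c_1}$. Together with (2.14) and (1.10), this gives

$$I_\tau\le\psi_\tau(1+\varepsilon)+C\sigma^{d+1}s^{-c_1}/t.$$

The last term is negligible.

*Step 2: other configurations are negligible.* Consider the event defining $\psi_\tau-\psi_\tau^{\rm late}$. On it, $t_0\le\sigma$ and no center is accepted in $B_2$ during $(\sigma,\tau]$. Thus $A_\sigma\cap B_1$ receives no arrival during this interval. At a cost of $\sigma e^{-(\tau-\sigma)v}$, which is negligible, we may assume that $|A_\sigma\cap B_1|\le v$.

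Write $p_0$ and the other centers of $X_\sigma\cap B_2$ as $(1+a_j)u_j$. All $a_j$ are positive, since $0\in A_\sigma$. The set

$$\Pi=\{z\in B_1:z\cdot u_j<a_j\text{ for all }j\}$$

lies in $A_\sigma$, so $|\Pi|\le v$.

Write the positions of all Poisson arrivals in $(B_2\setminus\overline B_1)\times(0,\sigma]$ in the same form $(1+a)u$. Consider three events.

- $E_1$: for some nonempty set of at most $d$ of these arrivals, the product of their $a$'s is at most $Cv$.
- $E_2$: some family of at most $d$ vectors, chosen from their directions and $e$, is $\lambda$-degenerate.
- $E_3$: at least $d+1$ of these arrivals have $a\le\delta'$.

The event $E_1$ concerns only radii, and $E_2$ only directions. Hence (1.1) and (1.8) give

$$\mathbb P(E_1\cap E_2)\le C\sigma^{2d}v\Lambda^d\lambda^{1/d},\qquad\mathbb P(E_3)\le C(\sigma\delta')^{d+1}.$$

After integration over $t_0\le\sigma$, both are negligible.

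We claim that $|\Pi|\le v$ forces $E_1$, for a suitable constant $C$. Let $W$ consist of the vectors $u_j/a_j$ with $j\ne0$, and of $\sqrt d$ times the coordinate vectors. The symmetric set

$$Q=\{z:|z\cdot y|<1\text{ for all }y\in W\}$$

lies in $B_1$, and its half $\{z\cdot e<0\}$ lies in $\Pi$. Choose $y_1,\dots,y_d\in W$ with maximal absolute determinant. By Cramer's rule, every element of $W$ is a combination of them with coefficients in $[-1,1]$. So $Q$ contains $\{z:|z\cdot y_i|<1/d\text{ for all }i\}$. This set has volume at least $c$ times the product of the $a_j$ belonging to the chosen vectors. Since $v$ is small, at least one chosen vector comes from a center, and the claim follows.

We may therefore assume that $E_2$ and $E_3$ both fail. Let $J=\{j:a_j\le\delta\}$. Suppose that $0\notin\operatorname{conv}\{u_j:j\in J\}$. If $J$ is nonempty, the point of this hull nearest to $0$ is a convex combination of at most $d$ directions, so it has norm at least $\lambda/d$. In either case there is a unit vector $\nu$ with $\nu\cdot u_j\le-\lambda/d$ for all $j\in J$. Then $\Pi$ contains $B(\delta\nu/2,\delta\lambda/(2d))$, whose volume $cv\lambda^{-d}$ exceeds $v$. This is impossible.

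So $0$ lies in the hull, which forces $J$ to have at least $d+1$ elements. As $E_3$ fails, $J$ consists of the index $0$ and exactly $d$ others, and there is no further center in $\overline B_{1+\delta'}$. The directions give an element of $\mathcal U_\lambda$. Thus $\mathcal G$ occurs. Together with Step 1, this shows that

$$|\psi_\tau(1+\varepsilon)-I_\tau|\le\psi_\tau^{\rm late}(1+\varepsilon)+Ct^{-1-c}.$$

*Step 3: evaluation of $I_\tau$.* We make four replacements in (2.15).

First, replace the factors $(1+a_j)^{d-1}$ by $1$ and $(\tau-s)|U|$ by $\tau|\Pi_u(a)|$. By (2.14), the error is at most $C\sigma^{d+1}\delta^d(t\delta'^{\,d+1}+s\delta')$.

Second, move each planted point from $p_j$ to $u_j$, and replace $F$ by $\{X_s\cap\overline B_1=\{u_0,\dots,u_d\}\}$. Discard those $u$ for which $||u_i-u_j|-1|\le2\delta$ for some $i\ne j$; they have measure at most $C\delta$. For the other $u$, the two events agree unless an arrival before time $s$ falls within $\delta'$ of a unit sphere centered at $0$ or at some $u_j$. This has probability at most $Cs\delta'$. The error is therefore at most $C\sigma^{d+1}\delta^ds\delta'$.

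Third, replace $X_s$ by $X_\infty$. The planted set now has circumradius exactly $1$, so Lemma 2.1 gives $A_s\cap B_2=\varnothing$ except with probability $Cs^{-c_1}$. By (1.10), the error is at most $C\sigma^{d+1}s^{-c_1}/t$. The time integral has now become $w_\sigma(u)$.

Fourth, remove all the restrictions $a_j\le\delta$, including $\varepsilon\le\delta$, and replace $\mathcal U_\lambda$ by $\mathcal U$. If $u\in\mathcal U_\lambda$ and some $a_j>\delta$, then (1.9) gives $\tau|\Pi_u(a)|\ge c\Lambda^2$. By (1.10) with $\tau/2$ in place of $\tau$, this region contributes at most $C\sigma^{d+1}e^{-c\Lambda^2}$. By (1.8) and (1.10), the set $\mathcal U\setminus\mathcal U_\lambda$ contributes at most $C\sigma^{d+1}\lambda^{1/d}/t$.

All these errors are negligible by (2.13). By (1.10), the resulting integral is $\tau^{-1}\Psi_\sigma(\varepsilon\tau^{1/d})$. Integrating over $\tau$ and using Lemma 2.4 proves (2.12). ∎

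**Lemma 2.6** (The limiting profile). *We have $0<\Psi(0)<\infty$. For $\sigma\ge1$ and $x>0$,*

$$0\le\Psi-\Psi_\sigma\le C\sigma^{-c},\qquad0\le\Psi(0)-\Psi(x)\le Cx^c,\qquad\Psi(x)\le Cx^{-c}.$$

*Proof.* Let $\sigma=t^\gamma$ be large. Apply (2.12) with $\sigma$ and with $\sigma^2$, and let $\varepsilon\downarrow0$. This gives $\Psi_{\sigma^2}(0)-\Psi_\sigma(0)\le C\sigma^{-c}$. Summing along $\sigma,\sigma^2,\sigma^4,\dots$ and using monotone convergence, we obtain $\Psi(0)-\Psi_\sigma(0)\le C\sigma^{-c}$. Since $w_\sigma\le w$ and $\kappa\le1$, the same bound holds at every $x$. In particular $\Psi$ is bounded.

For any $\lambda\in(0,1)$, split $\mathcal U$ into $\mathcal U_\lambda$ and its complement. The facts following (1.10) give

$$\Psi_\sigma(0)-\Psi_\sigma(x)\le C\sigma^{d+1}\big(\lambda^{1/d}+x/\lambda\big),\qquad\Psi_\sigma(x)\le C\sigma^{d+1}\big(\lambda^{1/d}+e^{-c(\lambda x)^d}\big).$$

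Take $\lambda=\min(x,1/x)^{1/2}$ and $\sigma^{d+1}=\lambda^{-1/(2d)}$. This proves the other two bounds.

It remains to prove positivity. Take a regular simplex inscribed in $S^{d-1}$ with $e$ as a vertex, and extend its vertices to a maximal separated subset $W$ of the sphere. Every unit vector has inner product greater than $1/2$ with some element of $W$. Hence the open unit balls centered on $W$ cover the compact set $\{1/d\le|y|\le1\}$.

Move the points of $W$ that are not vertices slightly outward. The covering persists, all mutual distances now exceed $1$, and the moved points lie outside $\overline B_1$. These properties survive small perturbations. Moreover, if $u_0,\dots,u_d$ are unit vectors near the vertices, then $\max_j\nu\cdot u_j\ge1/(2d)$ for every unit vector $\nu$. The closed unit balls around the $u_j$ then cover $\overline B_{1/d}$.

Plant such $u_j$ at times at most $1$. With probability at least $c$, the Poisson arrivals in $B_3\times(0,1]$ consist of exactly one near each moved point. All these points and the planted ones are then accepted, and $\overline B_1$ is covered by time $1$. So $w_1\ge c$ on a nonempty open subset of $\mathcal U$, and $\Psi(0)>0$. ∎

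*Proof of Theorem 0.1.* Define

$$\Delta_\tau(\varepsilon)=\psi_\tau(1+\varepsilon)-\mathbf 1_{\{\tau\ge1\}}\,\tau^{-1}\Psi(\varepsilon\tau^{1/d}).$$

Summing Proposition 2.5 over dyadic intervals and using Lemma 2.6, we get

$$\int_T^\infty|\Delta_\tau(\varepsilon)|\,d\tau\le C(R)\,T^{-c}\qquad\text{for }T\ge1,\ 0<\varepsilon\le R.$$

Since $\Psi(x)\le Cx^{-c}$, the integral (1.5) with $t=\infty$ converges uniformly on compact subsets of $(1,\infty)$. By (1.6), $g$ is finite and continuous there.

By (1.6) and Lemma 2.6, the limit $\Delta_\tau(0)=\lim_{\varepsilon\downarrow0}\Delta_\tau(\varepsilon)$ exists. By Fatou's lemma it satisfies the same tail bound. For $\varepsilon\le1$, splitting at $T=\varepsilon^{-1/6}$ gives

$$\int_0^\infty|\Delta_\tau(\varepsilon)-\Delta_\tau(0)|\,d\tau\le C\big(T^3\varepsilon+(\varepsilon T^{1/d})^c+T^{-c}\big)\le C\varepsilon^c.$$

Put $\beta_0=2\int_0^\infty\Delta_\tau(0)\,d\tau$. Substituting $x=\varepsilon\tau^{1/d}$ in (1.5), we obtain, for $1\le t\le\infty$,

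$$\theta_t^2g_t(1+\varepsilon)=\beta_0+2d\int_\varepsilon^{\varepsilon t^{1/d}}\Psi(x)\,\frac{dx}x+O(\varepsilon^c+t^{-c}). \tag{2.16}$$

For $t=\infty$, Lemma 2.6 shows that the integral is $\Psi(0)\log(1/\varepsilon)$ plus a constant plus $O(\varepsilon^c)$. This proves (0.2), with

$$\alpha=\frac{2d\,\Psi(0)}{\theta^2}=\frac2{(d-1)!\,\theta^2}\int_{\mathcal U}w(u)\,|\det(u_1,\dots,u_d)|\,du\in(0,\infty). \tag{2.17}$$

∎

*Proof of Corollary 0.2.* For finite $t$, the limit $g_t(1+)$ exists by (1.6). Letting $\varepsilon\downarrow0$ in (2.16) gives

$$\theta_t^2g_t(1+)=\beta_0+2\Psi(0)\log t+O(t^{-c}).$$

For general $\varepsilon$, Lemma 2.6 shows that the integral in (2.16) equals $\Psi(0)\log\min(1/\varepsilon,t^{1/d})+O(1)$. Both assertions follow, since $\theta_t\ge\theta_1>0$ and $\theta-\theta_t\le Ct^{-c_1}$. ∎

Faster than exponential decay of correlations is known for $d=1$ [2] and has been observed numerically in higher dimensions [12]. Lemma 2.1 gives it for counts of centers, improving the exponential bound of [10].

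**Proposition 2.7** (Decay at long distance). *For $|x|\ge2$,*

$$\big|\operatorname{Cov}\big(\#(X_\infty\cap B_1),\ \#(X_\infty\cap B(x,1))\big)\big|\le Ce^{-c|x|\log|x|}.$$

*Proof.* Let $r=|x|/2$ be large, and let $X'$ be the saturated packing built from the arrivals in $B_r$. The counts are bounded, and packings built from disjoint balls are independent. It therefore suffices to bound the probability that $X'$ and $X_\infty$ differ in $B_1$.

An arrival in $B_r$ that is accepted in exactly one of the two packings is blocked in the other. The arrival blocking it is again accepted in exactly one packing. A discrepancy in $B_1$ thus starts a chain of discrepancies that leaves $B_r$.

Put $T=\sqrt r$. If a point of this chain in $B_{r/2}$ has time at most $T$, then (1.2) applies with $n=\lfloor r/2\rfloor$ and gives the bound $Ce^{-cr\log r}$.

Otherwise, every point of the chain in $B_{r/2}$ is available at time $T$ in one of the packings. Round these points to $d^{-1/2}\mathbb Z^d$. We obtain a path with steps at most $2$, from $B_2$ to the complement of $B_{r/2-2}$, at each point $z$ of which $\mathcal B(z,T)$ occurs.

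Let $z_1$ be the first point of the path, and let $z_{i+1}$ be the point following its last visit to $\overline B(z_i,10)$. This produces $m=\lfloor r/30\rfloor$ points with mutual distances greater than $10$ and consecutive distances at most $12$. There are at most $C^m$ such sequences, and for each one the events $\mathcal B(z_i,T)$ are independent. The probability is thus at most $(CT^{-c_1})^m\le Ce^{-cr\log r}$. ∎

We close with some comments and open questions.

**Remark 2.8.** (1) The function $w(u)$ is the intensity with which the saturated packing has centers at $u_0,\dots,u_d$ and no others in $\overline B_1$. So (2.17) expresses the strength of the singularity through holes that are just too small to receive a center. For $d=1$ the same expression has a single term and gives $\alpha\theta^2=2e^{-2\gamma_E}$, where $\gamma_E$ is Euler's constant. This agrees with the exact solution.

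(2) The exponent $c$ in (0.2) produced by the proof is very small, and we do not know its optimal value. The proof also gives no numerical values for $\alpha$ and $\beta$.

(3) Proposition 2.7 controls averages of $g-1$. Whether $g(r)-1$ obeys the same bound pointwise is left open.
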